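\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{notation}[thm]{Notation}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{fact}[thm]{Fact}
\newtheorem{beginthm}{Theorem}

\newcommand{\p}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\res}{\restriction}
\newcommand{\sect}[1]{\bigskip\stepcounter{section}%
\addcontentsline{toc}{section}{\thesection. #1}%
\textbf{\S\ \thesection. #1}\par\bigskip}

\begin{document}

\title{Prescribing the approachability ideal}
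\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a Mahlo cardinal $\kappa$ can be turned into the successor of any
smaller regular uncountable cardinal $\nu$, in such a way that the approachability
ideal $I[\nu^+]$ is generated by any given normal ideal on $\kappa$ containing the
set of singular ordinals.
It follows that $I[\nu^+]$ modulo clubs can have any cofinal type allowed by
normality, and that the nonexistence of a maximal set modulo clubs in $I[\omega_2]$
is equiconsistent with a Mahlo cardinal.
From an inaccessible limit of Mahlo cardinals we obtain a model in which
$I[\mu^{++}]$ has no maximal set for any regular cardinal $\mu$.
\end{abstract}

\maketitle

\tableofcontents

\begin{center}
\textbf{Introduction}
\end{center}

\bigskip

Suppose that $\nu$ is an uncountable cardinal and
$\vec a = \langle a_j : j < \nu^+ \rangle$ is a sequence of members of
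$[\nu^+]^{<\nu}$.
A limit ordinal $\delta < \nu^+$ is \emph{approachable} with respect to $\vec a$
if it has a cofinal subset of order type $\cf(\delta)$ all of whose proper initial
segments occur in $\vec a \res \delta$.
Write $S_{\vec a}$ for the set of these ordinals.
The \emph{approachability ideal} $I[\nu^+]$ consists of the subsets of $\nu^+$
which are contained, modulo clubs, in some $S_{\vec a}$.
It is a normal ideal, possibly improper.

This ideal is due to Shelah \cite{shelah1}.
When $(\nu^+)^{<\nu} = \nu^+$, one sequence lists all the relevant sets, and so
$I[\nu^+]$ has a \emph{maximal set}, that is, a member which contains every other
member modulo clubs.
Shelah \cite{shelah2} asked whether there can fail to be a maximal set.
Krueger \cite{krueger} showed that this can happen for $I[\omega_2]$, assuming the
consistency of a greatly Mahlo cardinal.
His proof adds many partial square sequences with finite conditions, using adequate
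sets of models as side conditions.
It builds on Mitchell's theorem \cite{mitchell2} that, under the same hypothesis,
$I[\omega_2]$ can be trivial on $\cof(\omega_1)$.

In this paper we reduce the hypothesis to a Mahlo cardinal, which is optimal, and
we replace $\omega_2$ with the successor of an arbitrary regular uncountable
cardinal.
In fact, the whole ideal can be prescribed in advance.

\begin{beginthm}
Let $\mu < \nu < \kappa$ be infinite regular cardinals, where $\mu^{<\mu} = \mu$
and $\kappa$ is Mahlo.
Let $J$ be a normal ideal on $\kappa$ containing the set of singular ordinals.
Then there is a $\kappa$-c.c.\ forcing poset which adds no sequences of ordinals of
length less than $\mu$, preserves the regular cardinals up to and including $\nu$,
and forces that $\kappa = \nu^+$ and
$$
I[\nu^+] = \{ X \subseteq \kappa : \exists S \in J \ \ X \subseteq S \}.
$$
\end{beginthm}

Both requirements on $J$ are necessary (see Lemma 1.4).
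We can always take $\mu = \omega$, so $\nu$ is allowed to be a limit cardinal or the
successor of a singular cardinal.

By normality, any $\nu^+$ members of $I[\nu^+]$ have an upper bound modulo clubs.
The next theorem, which is modeled on Hechler's theorem about ${}^\omega\omega$
\cite{hechler2}, says that this is the only restriction on the cofinal type.

\begin{beginthm}
Let $\mu$, $\nu$, and $\kappa$ be as in Theorem 1, and let $Q$ be a partial order
in which every subset of size at most $\kappa$ has an upper bound.
There is a generic extension, with no new sequences of ordinals of length less than
$\mu$ and with the same regular cardinals outside the interval $(\nu,\kappa)$, in
which $\kappa = \nu^+$ and $I[\nu^+]$, ordered by inclusion modulo clubs, has a
cofinal subset isomorphic to $Q$.
In particular, if $Q = \kappa^+$ then $I[\nu^+]$ has no maximal set.
\end{beginthm}

Consequently, the statement that $I[\omega_2]$ has no maximal set is equiconsistent
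with the existence of a Mahlo cardinal, and the same is true of $I[\omega_3]$ and
$I[\aleph_{\omega+2}]$ (Corollary 8.3).
The construction can also be carried out at many cardinals at once.

\begin{beginthm}
Let $\lambda$ be a limit of Mahlo cardinals.
\begin{enumerate}
\item There is a generic extension in which $\lambda$ is a limit cardinal and, for
every regular uncountable $\nu < \lambda$, $I[\nu^+]$ has no maximal set.
\item If $\lambda$ is inaccessible, then there is a generic extension in which
$\lambda$ is inaccessible and, for every infinite regular $\mu < \lambda$,
$I[\mu^{++}]$ has no maximal set.
\end{enumerate}
\end{beginthm}

For the weaker property $\nu^+ \notin I[\nu^+]$ on long intervals of cardinals, see
Unger \cite{unger2}.

We now describe the proof and the organization of the paper.
Part I collects background material, and Part II contains the main construction.
As in \cite{krueger}, we place many sets $S_i$ in the ideal, and we argue that an
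ordinal $\alpha$ which avoids the relevant sets is not approachable because it is
regular in a suitable intermediate model.
However, we use no side conditions.
Our model is a variant of that of Mitchell \cite{mitchell1}, and following Abraham
\cite{abraham} we view it as lying inside an extension by a product
$\T \times \B$, where $\T$ is highly closed and $\B$ has a small chain condition.

For each inaccessible $\alpha$ between $\nu$ and $\kappa$, the poset $\T$ adds a
$\nu$-sequence of \emph{tables}, which are functions of finitely many Boolean
variables with values in $\alpha$.
The poset $\B$ adds a partial function $r_\alpha$ from $\mu$ to $2$, and we retain
only what is left of these tables after the values of the $r_\beta$,
$\beta \le \alpha$, have been substituted into them.
Any total function which almost extends $r_\alpha$ can be used to evaluate the
remaining tables, and this produces a sequence cofinal in $\alpha$.
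The poset $\B$ also adds, for each $i$, one function $g_i$ which almost extends
$r_\alpha$ for all $\alpha \in S_i$, and this puts $S_i$ in the ideal.

In the other direction, once $r_\alpha$ and the $g_i$ with $\alpha \in S_i$ are
withheld, there is always a bit of $r_\alpha$ which can take either value.
The two values reveal mutually generic halves of the tables.
This leads to the central result of the paper, Proposition 5.2.

In Part III we prove the three theorems.
We also show that a c.c.c.\ forcing poset can force $\omega_2 \in I[\omega_2]$ over a
model where this fails.
We do not settle whether $I[\nu^+]$ can lack a maximal set when $\nu$ itself is
singular.
Section 10 shows that a large class of generic extensions cannot provide an example.

\bigskip

\part{Background}

\sect{Preliminaries}

Inaccessible means strongly inaccessible.
Normal ideals contain all nonstationary sets and may be improper.
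A forcing poset is \emph{$\rho$-closed} if every descending sequence of length less
than $\rho$ has a lower bound.
For a function $h$ and a set $e$, we write $h[e]$ for the image of
$e \cap \dom(h)$.
We will use the following standard facts; see \cite[Chapters 15 and 16]{jech}.

\begin{fact}
\begin{enumerate}
\item Let $\rho$ be regular and uncountable and let $\p$ be $\rho$-c.c.
For every function $f$ in the extension from an ordinal into $V$, there is $F \in V$
such that $f(\xi) \in F(\xi)$ and $|F(\xi)| < \rho$ for all $\xi$.
Every regular $\theta \ge \rho$ remains regular, and each of its club subsets
contains a club from $V$.
If $\p * \dot\R$ is $\rho$-c.c., then $\p$ forces that $\dot\R$ is $\rho$-c.c.
\item If $G_0 \times G_1$ is generic over $V$ for a product, then every set of
ordinals in $V[G_0] \cap V[G_1]$ is in $V$.
\item If $\dot x$ is a name for a subset of a set in $V$, then the least model
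$V[x]$ of \textsf{ZFC} which includes $V$ and contains $x$ is the generic extension
by the complete subalgebra generated by the Boolean values of the statements
$\check a \in \dot x$.
\end{enumerate}
\end{fact}

The next lemma goes back to Mitchell \cite{mitchell1}; see also Unger \cite{unger1}.

\begin{lemma}
Let $\nu$ be regular and uncountable, and assume that $\p \times \p$ is $\nu$-c.c.
If $c : \nu \to On$ lies in a generic extension by $\p$ and $c \res \eta \in V$ for
all $\eta < \nu$, then $c \in V$.
\end{lemma}

\begin{proof}
Suppose that $p$ forces that $\dot c$ is a counterexample.
Given $\eta < \nu$, we can extend $p$ to decide $\dot c \res \eta$.
Since $\dot c$ is forced to be new, there are then two further extensions which
decide a longer initial segment differently.
So we can recursively choose increasing ordinals $\eta_\xi$ and conditions
$p_\xi^0, p_\xi^1$, for $\xi < \nu$, which decide $\dot c \res (\eta_\xi+1)$, in the
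same way below $\eta_\xi$ and differently at $\eta_\xi$.
If $\xi < \zeta$, then $p_\zeta^0$ and $p_\zeta^1$ give the same value to
$\dot c(\eta_\xi)$.
Hence the pairs $(p_\xi^0,p_\xi^1)$ form an antichain of size $\nu$.
\end{proof}

\begin{lemma}
Let $\nu$ be an uncountable cardinal, and for each $\gamma < \nu^+$ let $P_\gamma$
be a family of at most $\nu$ subsets of $\nu^+$.
Let $S$ be the set of limit $\delta < \nu^+$ which have a cofinal subset of order
type $\cf(\delta)$, each of whose proper initial segments is an initial segment of a
member of $\bigcup_{\gamma < \delta} P_\gamma$.
Then $S \in I[\nu^+]$.
\end{lemma}

\begin{proof}
The members of $P_\gamma$ have altogether at most $\nu$ initial segments of size
less than $\nu$.
Let $\vec a$ list these initial segments for all $\gamma$.
For club many $\delta$, those which come from any $\gamma < \delta$ are listed in
$\vec a \res \delta$, and every such $\delta$ in $S$ is in $S_{\vec a}$.
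\end{proof}

\begin{lemma}
Let $\kappa$ be inaccessible in $V$, and let $W$ be an outer model in which
$\kappa$ is the successor of an uncountable cardinal.
Then in $W$, the set of ordinals below $\kappa$ which are not inaccessible in $V$
belongs to $I[\kappa]$.
\end{lemma}

\begin{proof}
Modulo clubs, this is the set of limit ordinals which are singular in $V$.
In $W$, choose for each limit $\rho < \kappa$ a cofinal set $e_\rho \subseteq \rho$
of order type $\cf(\rho)$.
Let $P_\gamma$ consist of the sets $h[e_\rho]$, where $\rho < \gamma$ and $h \in V$
is a function from an ordinal below $\gamma$ into $\gamma$.
Then $|P_\gamma| < \kappa$.

Suppose that $\rho < \delta$ are limit ordinals and $k : \rho \to \delta$ is an
increasing cofinal function in $V$.
Then $k[e_\rho]$ is cofinal in $\delta$ with order type $\cf^W(\delta)$.
Each of its proper initial segments is of the form $(k \res \xi)[e_\rho]$ with
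$\xi < \rho$, and so lies in $P_\gamma$ for some $\gamma < \delta$.
Now apply Lemma 1.3.
\end{proof}

\sect{Tables}

Fix an infinite cardinal $\mu$.
A \emph{variable} is a pair $(\beta,n)$, where $\beta$ is an ordinal and $n < \mu$.
An \emph{assignment} is a function from a set of variables into $2$.

\begin{definition}
A \emph{table} is a function $f : {}^s 2 \to On$, where $s$ is a finite set of
variables and $f$ depends on every variable in $s$.
For an ordinal $\gamma$, let $F_\gamma$ be the set of tables whose variables are in
$\gamma \times \mu$ and whose values are in $\gamma$.

For a table $f$ and an assignment $\pi$, let $f / \pi$ be the table obtained by
substituting $\pi(x)$ for each variable $x \in \dom(\pi)$, and then discarding the
variables on which the result does not depend.
\end{definition}

We identify a table without variables with its value.
Thus $\gamma \subseteq F_\gamma$, and $f/\pi$ is an ordinal whenever $\pi$ is defined
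on all the variables of $f$.
Tables are finite objects, so $F_\gamma$ does not change in outer models.

\begin{lemma}
\begin{enumerate}
\item If $\pi \subseteq \pi'$, then $(f/\pi)/\pi' = f/\pi'$.
\item Let $x \in \gamma \times \mu$, and let $F_\gamma^x$ be the set of tables in
$F_\gamma$ of which $x$ is not a variable.
Then
$$
f \mapsto (f/\{(x,0)\}, \ f/\{(x,1)\})
$$
is a bijection from $F_\gamma$ onto $F_\gamma^x \times F_\gamma^x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) is immediate.
For (2), the inverse map sends $(f^0,f^1)$ to the table which evaluates as $f^0$
when $x$ is $0$ and as $f^1$ when $x$ is $1$.
\end{proof}

\bigskip

\part{The Main Construction}

\sect{The forcing posets}

\begin{notation}
Throughout Part II, $\mu < \nu < \kappa$ are infinite regular cardinals of $V$, and
$\kappa$ is Mahlo in $V$.
Let $\Lambda$ be the set of $V$-inaccessible cardinals in the interval
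$(\nu,\kappa)$, and let $\Gamma \in V$ be a set disjoint from $\Lambda$.
Fix a generic extension $V[K]$ of $V$, and in $V[K]$ a sequence
$\langle S_i : i \in \Gamma \rangle$ of subsets of $\Lambda$.
\end{notation}

The extension $V[K]$ is needed only for Theorem 3, and on a first reading one may
assume that $V[K] = V$.
Our first poset is a copy of the L\'evy collapse of $V$.

\begin{definition}
Let $\T$ consist of the functions $q \in V$ such that
$\dom(q) \subseteq \Lambda \times \nu$ has size less than $\nu$ in $V$, and
$q(\alpha,\xi) \in F_\alpha$ for all $(\alpha,\xi) \in \dom(q)$.
Order $\T$ by reverse inclusion.
Let $\T \res \alpha$ consist of the conditions whose domain is included in
$\alpha \times \nu$.
\end{definition}

The second poset combines Hechler's method of adding an almost disjoint family
\cite{hechler1} with the uniformization of colorings of that family.

\begin{definition}
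A condition $p$ in $\B$ consists of an ordinal $\delta_p < \mu$, called its
\emph{height}, and a function in $V$, also denoted by $p$, such that:
\begin{enumerate}
\item $\dom(p) \subseteq \Lambda \cup \Gamma$ has size less than $\mu$ in $V$;
\item $p(\alpha) : \delta_p \to \{0,1,*\}$ for $\alpha \in \dom(p) \cap \Lambda$;
\item $p(i) : \delta_p \to \{0,1\}$ for $i \in \dom(p) \cap \Gamma$.
\end{enumerate}
Let $p' \le p$ if $\delta_p \le \delta_{p'}$, $\dom(p) \subseteq \dom(p')$,
$p(x) \subseteq p'(x)$ for all $x \in \dom(p)$, and whenever
$\delta_p \le n < \delta_{p'}$:
\begin{enumerate}
\item[(a)] there is at most one $\alpha \in \dom(p) \cap \Lambda$ with
$p'(\alpha)(n) \ne *$;
\item[(b)] if $i \in \dom(p) \cap \Gamma$ and $\alpha \in \dom(p) \cap S_i$, then
$p'(\alpha)(n) \in \{ *, p'(i)(n) \}$.
\end{enumerate}
\end{definition}

The underlying set of $\B$ is in $V$, and its ordering is in $V[K]$.
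Say that $p$ and $p'$ \emph{match} if they have the same height and agree on
$\dom(p) \cap \dom(p')$.
In that case $p \cup p'$, with the same height, extends both of them, since (a) and
(b) are vacuous.
For the same reason we can enlarge the domain of any condition, and we can increase
its height by appending $*$'s and $0$'s.
A descending sequence in $V$ of length less than $\mu$ has a lower bound, obtained by
taking the supremum of the heights and the union on each coordinate.

Fix $H \times G$ which is generic over $V[K]$ for $\T \times \B$, and write
$H \res \alpha := H \cap (\T \res \alpha)$.
The following assumption is in force for the rest of Part II, and will be verified
in each application.

\begin{assumption}
\begin{enumerate}
\item $\nu$ and $\kappa$ are regular in $V[K][H][G]$.
\item Each $\alpha \in \Lambda$ is regular in $V[K][H \res \alpha][G]$.
\item In $V[K][H]$, for every sequence
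$\langle (p_\xi,p'_\xi) : \xi < \nu \rangle$ in $\B \times \B$, there are
$\xi < \zeta$ such that $p_\xi$ matches $p_\zeta$ and $p'_\xi$ matches $p'_\zeta$.
\end{enumerate}
\end{assumption}

Note that (3) implies that $\B$ is $\nu$-c.c.\ in $V[K][H]$.

\begin{definition}
Let $\sigma := \bigcup H$.
For $i \in \Gamma$, let $g_i : \mu \to 2$ be the union of the sequences $p(i)$ for
$p \in G$.
For $\alpha \in \Lambda$, let $r_\alpha$ be the partial function from $\mu$ to $2$
such that $r_\alpha(n) = \epsilon$ iff $p(\alpha)(n) = \epsilon$ for some $p \in G$.
Define an assignment
$$
\pi_\alpha := \{ ((0,n),\epsilon) : r_\alpha(n) = \epsilon \} \cup
\{ ((\beta,n),\epsilon) : \beta \in \Lambda \cap \alpha, \ r_\beta(n) = \epsilon \}.
$$
Finally, define a function $\Sigma$ on $\Lambda \times \nu$ by
$$
\Sigma(\alpha,\xi) := \sigma(\alpha,\xi) / \pi_\alpha.
$$
\end{definition}

The model which interests us is $V[K][G][\Sigma]$.

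\sect{Amalgamation and quotients}

Let $Y \subseteq \Lambda \cup \Gamma$ be in $V[K]$, and suppose that
$Y \cap u \in V$ whenever $u \in V$ has size less than $\mu$ in $V$.
Call such a set $Y$ \emph{admissible}.
Let $\B_Y$ be the suborder of conditions whose domain is included in $Y$.
For $p \in \B$, let $p \res Y \in \B_Y$ be the restriction of $p$ to $Y$, with the
same height.
This map preserves order, and $p \le p \res Y$.

\begin{lemma}
Let $Y$ be admissible, $p \in \B$, and $s \le p \res Y$ in $\B_Y$.
Then there is $p' \le p$ such that $p' \res Y = s$.
\end{lemma}

\begin{proof}
Let $p'$ have height $\delta_s$ and domain $\dom(p) \cup \dom(s)$, and let it agree
with $s$ on $Y$.
We must extend $p(x)$ for $x \in \dom(p) \setminus Y$.
Consider $n$ with $\delta_p \le n < \delta_s$.
If $x \in \Lambda$, let $p'(x)(n) := *$.
Since $s \le p \res Y$, there is at most one $\beta \in \dom(p) \cap Y \cap \Lambda$
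with $s(\beta)(n) \ne *$.
If $x \in \Gamma$, let $p'(x)(n) := s(\beta)(n)$ if there is such a $\beta$, and
$p'(x)(n) := 0$ otherwise.

Requirement (a) of Definition 3.3 is clear.
Requirement (b) is trivial when $\alpha \notin Y$, follows from $s \le p \res Y$ when
$\alpha$ and $i$ are both in $Y$, and holds by construction when $\alpha \in Y$ and
$i \notin Y$.
\end{proof}

It follows that $\B_Y$ is a regular suborder of $\B$.
Writing $G_Y := G \cap \B_Y$, the quotient is
$$
\B / G_Y = \{ p \in \B : p \res Y \in G_Y \}.
$$
The filters generic for this quotient over $V[K][H][G_Y]$ are exactly the filters
generic for $\B$ over $V[K][H]$ whose intersection with $\B_Y$ is $G_Y$.

\begin{lemma}
If $Y$ is admissible, then $(\B / G_Y) \times (\B / G_Y)$ is $\nu$-c.c.\ in
$V[K][H][G_Y]$.
\end{lemma}

\begin{proof}
Work in $V[K][H]$.
By Lemma 4.1, the triples $(s,p,p')$ with $p \res Y = p' \res Y = s$ are dense in
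$\B_Y * (\B / \dot G_Y)^2$.
By Assumption 3.4(3), among any $\nu$ such triples there are two, $(s_0,p_0,p_0')$ and
$(s_1,p_1,p_1')$, such that $p_0$ matches $p_1$ and $p_0'$ matches $p_1'$.
Then $(s_0 \cup s_1, p_0 \cup p_1, p_0' \cup p_1')$ is a triple of the same kind which
extends both.
So the iteration is $\nu$-c.c., and the lemma follows from Fact 1.1(1).
\end{proof}

\begin{notation}
For $\alpha \in \Lambda$, let
$$
Y_\alpha := (\Lambda \setminus \{ \alpha \}) \cup
\{ i \in \Gamma : \alpha \notin S_i \}.
$$
\end{notation}

\begin{assumption}
For the rest of Part II, each $Y_\alpha$ is admissible.
\end{assumption}

This holds whenever $\langle S_i : i \in \Gamma \rangle$ belongs to $V$ or to an
extension of $V$ by a $\kappa$-closed poset, as it will in all of our applications.

\begin{lemma}
Let $\alpha \in \Lambda$, $Y := Y_\alpha$, and $p \in \B / G_Y$.
Then there are $n < \mu$ and $p^0, p^1 \le p$ in $\B / G_Y$ such that
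$p^0(\alpha)(n) = 0$ and $p^1(\alpha)(n) = 1$.
\end{lemma}

\begin{proof}
Consider any $s \le p \res Y$ in $\B_Y$.
By Lemma 4.1, fix $p' \le p$ with $p' \res Y = s$.
Since $\alpha \notin Y$, we may assume that $\alpha \in \dom(p')$.
Let $n := \delta_s$.
For $\epsilon < 2$, extend $p'$ to a condition $p^\epsilon$ with the same domain and
height $n+1$ by letting
$$
p^\epsilon(x)(n) :=
\begin{cases}
\epsilon & \text{if } x \notin Y, \\
* & \text{if } x \in Y \cap \Lambda, \\
0 & \text{if } x \in Y \cap \Gamma.
\end{cases}
$$
The only member of $\Lambda$ which does not receive $*$ is $\alpha$, and every $i$
with $\alpha \in S_i$ receives the same value as $\alpha$.
Hence $p^\epsilon \le p'$.
Moreover, $p^0 \res Y = p^1 \res Y \le s$.

Thus the common restrictions of such pairs $p^0, p^1$ are dense below $p \res Y$.
Since $p \res Y \in G_Y$, one of them belongs to $G_Y$.
\end{proof}

\sect{An intersection property}

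We first show that any one bit of $r_\alpha$ splits the part of $\sigma$ from
$\alpha$ onwards into two mutually generic halves.
Given $\alpha \in \Lambda$ and $n < \mu$, define variables
$$
x_\alpha := (0,n), \qquad
x_\beta := (\alpha,n) \ \text{ for } \beta \in \Lambda \setminus (\alpha+1).
$$
For all $\beta \in \Lambda \setminus \alpha$ we have $x_\beta \in \beta \times \mu$,
and $r_\alpha(n) = \epsilon$ implies that $\pi_\beta(x_\beta) = \epsilon$.
For $\epsilon < 2$, define $\sigma^\epsilon$ on
$(\Lambda \setminus \alpha) \times \nu$ by
$$
\sigma^\epsilon(\beta,\xi) := \sigma(\beta,\xi) / \{ (x_\beta,\epsilon) \}.
$$
Let $\T'$ be defined in the same way as $\T$, with $\Lambda \setminus \alpha$ in
place of $\Lambda$ and $F_\beta^{x_\beta}$ in place of $F_\beta$.

\begin{lemma}
The triple $(H \res \alpha, \sigma^0, \sigma^1)$ is generic over $V[K][G]$ for
$(\T \res \alpha) \times \T' \times \T'$, and
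$V[H] = V[H \res \alpha][\sigma^0][\sigma^1]$.
\end{lemma}

\begin{proof}
For $q \in \T$, define $q^\epsilon$ from $q$ as $\sigma^\epsilon$ was defined from
$\sigma$.
By Lemma 2.2(2), the map $q \mapsto (q \res (\alpha \times \nu), q^0, q^1)$ is an
isomorphism of $\T$ onto the set of triples whose last two entries have the same
domain.
This map is in $V$, and its range is dense in the product.
\end{proof}

\begin{proposition}
Let $\alpha \in \Lambda$ and $Y := Y_\alpha$.
If $d$ is a set of ordinals and
$$
d \in V[K][G][\Sigma] \cap V[K][H][G_Y],
$$
then $d \in V[K][H \res \alpha][G_Y]$.
\end{proposition}

\begin{proof}
Let $N := V[K][H \res \alpha][G_Y]$ and $N^+ := V[K][H][G_Y]$.
Note that the poset $\B / G_Y$ belongs to $N$.

By Fact 1.1(3), $d$ has a $(\T \times \B)$-name $\dot d \in V[K]$ which is forced to
be in $V[K][\dot G][\dot \Sigma]$.
Since $d \in N^+$, there is $p \in G$ which forces in $\B / G_Y$ over $N^+$ that the
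interpretation of $\dot d$ by $H \times \dot G$ is equal to $\check d$.
Apply Lemma 4.5 to $p$ to obtain $n$, $p^0$, and $p^1$, and define $\sigma^0$,
$\sigma^1$, and $\T'$ from $\alpha$ and $n$.
By Lemma 5.1, $(\sigma^0,\sigma^1)$ is generic over $N$ for $\T' \times \T'$, and
$N^+ = N[\sigma^0][\sigma^1]$.

\bigskip

\noindent \emph{Claim:} For each $\epsilon < 2$, $d \in N[\sigma^\epsilon]$.

\bigskip

Let $G'$ be generic for $\B / G_Y$ over $N^+$ with $p^\epsilon \in G'$.
Let $\pi'_\beta$ and $\Sigma'$ be defined from $H \times G'$ as in Definition 3.5.
Since $p \in G'$, we have that $d \in V[K][G'][\Sigma']$.

For all $\beta \in \Lambda \setminus \alpha$, $\pi'_\beta(x_\beta) = \epsilon$.
So by Lemma 2.2(1), for such $\beta$,
$$
\Sigma'(\beta,\xi) = \sigma(\beta,\xi) / \pi'_\beta =
\sigma^\epsilon(\beta,\xi) / \pi'_\beta.
$$
Therefore $\Sigma'$ can be computed from $H \res \alpha$, $\sigma^\epsilon$, and $G'$,
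and it follows that $d \in N[\sigma^\epsilon][G']$.
We also know that $d \in N[\sigma^\epsilon][\sigma^{1-\epsilon}]$.
By the product lemma, $(\sigma^{1-\epsilon}, G')$ is generic over
$N[\sigma^\epsilon]$ for $\T' \times (\B / G_Y)$.
The claim now follows from Fact 1.1(2).

\bigskip

Hence $d \in N[\sigma^0] \cap N[\sigma^1]$, and by Fact 1.1(2) again, $d \in N$.
\end{proof}

\sect{Approachable points}

\begin{notation}
In this section, $W$ is any transitive model of \textsf{ZFC} which contains each
$S_i$ and satisfies
$$
V[G][\Sigma] \subseteq W \subseteq V[K][G][\Sigma].
$$
\end{notation}

\begin{lemma}
Let $\alpha \in \Lambda$.
\begin{enumerate}
\item For each $\zeta < \nu$, the sequence
$\langle \sigma(\alpha,\xi) : \xi < \zeta \rangle$ is in $V$, and its range is
included in $F_\gamma$ for some $\gamma < \alpha$.
\item If $z \in W$ is an assignment on $\kappa \times \mu$ with
$\pi_\alpha \subseteq z$, then the function $\xi \mapsto \sigma(\alpha,\xi)/z$ is in
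$W$, maps $\nu$ onto $\alpha$, and is bounded in $\alpha$ on each $\zeta < \nu$.
\end{enumerate}
Consequently, in $W$ we have $\cf(\alpha) = \nu$ and $\kappa = \nu^+$.
\end{lemma}

\begin{proof}
(1) By density, some condition in $H$ is defined on all of
$\{ \alpha \} \times \zeta$.
The existence of $\gamma$ follows from the regularity of $\alpha$ in $V$.

(2) The function is in $W$ because $\sigma(\alpha,\xi)/z = \Sigma(\alpha,\xi)/z$.
It is onto because, by density, every ordinal below $\alpha$ occurs as some
$\sigma(\alpha,\xi)$.
Boundedness follows from (1).

Extending $\pi_\alpha$ by zeros gives an assignment as in (2).
The last statement follows, since $\nu$ and $\kappa$ are regular in $W$ and $\Lambda$
is unbounded in $\kappa$.
\end{proof}

\begin{proposition}
In $W$, $S_i \in I[\kappa]$ for every $i \in \Gamma$.
\end{proposition}

\begin{proof}
Fix $i$.
For $t \in ({}^{<\mu}2)^V$, define an assignment $z_t$ on $\kappa \times \mu$ as
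follows.
Let $z_t(0,n) := t(n)$ if $n \in \dom(t)$, and $z_t(0,n) := g_i(n)$ otherwise.
Let $z_t(\beta,n) := r_\beta(n)$ if $\beta \in \Lambda$ and $n \in \dom(r_\beta)$.
Let all other values be $0$.

For $\gamma < \kappa$, let $P_\gamma$ consist of the sets
$$
E(h,t) := \Big\{ \sup_{\xi < \zeta} \, (h(\xi)/z_t) : \zeta \le \dom(h) \Big\},
$$
where $t \in ({}^{<\mu}2)^V$ and $h \in ({}^{<\nu}F_\gamma)^V$.
The sequence $\langle P_\gamma : \gamma < \kappa \rangle$ is in $W$, and
$|P_\gamma| < \kappa$ because $\kappa$ is inaccessible in $V$.

Let $\alpha \in S_i$, and fix $p \in G$ with $\alpha$ and $i$ in $\dom(p)$.
Let $t$ be obtained from $p(\alpha)$ by replacing each $*$ with $0$.
By Definition 3.3(b), $r_\alpha(n) = g_i(n)$ for all
$n \in \dom(r_\alpha) \setminus \delta_p$.
Hence $\pi_\alpha \subseteq z_t$.
By Lemma 6.2(2), the set
$$
c := \Big\{ \sup_{\xi < \zeta} \, (\sigma(\alpha,\xi)/z_t) : \zeta < \nu \Big\}
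$$
is in $W$ and is cofinal in $\alpha$ with order type $\nu$.
Each proper initial segment of $c$ is an initial segment of $E(h,t)$, where
$h = \langle \sigma(\alpha,\xi) : \xi < \zeta \rangle$ for some $\zeta < \nu$.
By Lemma 6.2(1), this set is in $P_\gamma$ for some $\gamma < \alpha$.
So $S_i \in I[\kappa]$ by Lemma 1.3.
\end{proof}

Conversely, the ideal contains no subsets of $\Lambda$ beyond those which normality
requires.
We write $\nabla$ for diagonal union.

\begin{proposition}
Suppose that $X \in I[\kappa]$ in $W$.
Then there is a sequence $\langle R_\eta : \eta < \kappa \rangle$ in $V[K][H]$, each
of whose terms is either empty or one of the sets $S_i$, such that
$$
(X \cap \Lambda) \setminus \nabla_{\eta < \kappa} R_\eta
$$
is nonstationary in $V[K][H][G]$.
\end{proposition}

\begin{proof}
We may assume that $X = S_{\vec a}$ as computed in $W$, for some $\vec a \in W$.

Work in $V[K][H]$, where $\B$ is $\nu$-c.c.
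Fix a sequence $\langle \dot a_j : j < \kappa \rangle$ of $\B$-names for bounded
subsets of $\kappa$ which $G$ interprets as $\vec a$.
For each $j$, there is $\gamma_j < \kappa$ such that $\dot a_j$ is forced to be a
subset of $\gamma_j$.
For each $\xi < \gamma_j$ choose a maximal antichain of conditions deciding whether
$\xi \in \dot a_j$, and let $Z_j$ be the union of the domains of all of these
conditions.
Then $|Z_j| < \kappa$.

Let $\langle R_\eta : \eta < \kappa \rangle$ list $\emptyset$ together with the sets
$S_i$ for $i \in \Gamma \cap \bigcup_j Z_j$.
Let $C$ be the club of $\alpha < \kappa$ such that for all $j < \alpha$,
$$
Z_j \cap \Lambda \subseteq \alpha \quad \text{and} \quad
\{ S_i : i \in Z_j \cap \Gamma \} \subseteq \{ R_\eta : \eta < \alpha \}.
$$

Suppose for a contradiction that $\alpha \in X \cap \Lambda \cap C$ and
$\alpha \notin R_\eta$ for all $\eta < \alpha$.
Let $Y := Y_\alpha$.
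For each $j < \alpha$ we have that $Z_j \subseteq Y$, and therefore
$a_j \in V[K][H][G_Y]$.
Let $c \in W$ witness that $\alpha \in S_{\vec a}$.
By Lemma 6.2, $c$ has order type $\nu$, and all of its proper initial segments are
in $V[K][H][G_Y]$.
By Lemmas 1.2 and 4.2, $c \in V[K][H][G_Y]$.
Since $c$ is also in $V[K][G][\Sigma]$, Proposition 5.2 implies that
$c \in V[K][H \res \alpha][G_Y]$.
So $\alpha$ is singular in $V[K][H \res \alpha][G]$, contrary to Assumption 3.4(2).
\end{proof}

\bigskip

\part{The Consistency Results}

\sect{Prescribing the ideal}

\begin{proof}[Proof of Theorem 1]
We apply Part II with $V[K] = V$, letting $\langle S_i : i \in \Gamma \rangle$
enumerate the members of $J$ which are subsets of $\Lambda$.
Assumption 4.4 is trivial.

Let us verify Assumption 3.4.
The poset $\T$ is $\nu$-closed.
By the $\Delta$-system lemma it is $\kappa$-c.c., and $\T \res \alpha$ is
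$\alpha$-c.c.\ for each $\alpha \in \Lambda$.
In $V[H]$ and in each $V[H \res \alpha]$ we still have $\mu^{<\mu} = \mu$.
So in these models, the $\Delta$-system lemma shows that among any $\mu^+$ pairs of
conditions in $\B$ there are two which match in both coordinates.
This gives (3), and shows that $\B$ is $\mu^+$-c.c.\ in these models, which gives (1)
and (2).

We also see that $\T \times \B$ is $\kappa$-c.c.\ and $\mu$-closed, and preserves the
regular cardinals up to and including $\nu$.
Let $W := V[G][\Sigma]$.
By Fact 1.1(3), $W$ is the extension of $V$ by a fixed complete subalgebra of the
completion of $\T \times \B$.
This subalgebra is the required poset.
By Lemma 6.2, $\kappa = \nu^+$ in $W$.

If $S \in J$, then in $W$ we have $S \cap \Lambda \in I[\kappa]$ by Proposition 6.3,
and $S \setminus \Lambda \in I[\kappa]$ by Lemma 1.4.
So $S \in I[\kappa]$.

Conversely, let $X \in I[\kappa]$ in $W$, and let
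$\langle R_\eta : \eta < \kappa \rangle$ be given by Proposition 6.4.
Since $J$ is normal, it is $\kappa$-complete.
So by Fact 1.1(1), there is a sequence $\langle R'_\eta : \eta < \kappa \rangle$ in
$V$ of members of $J$ with $R_\eta \subseteq R'_\eta$.
By the same fact, there is a club $C \in V$ such that
$$
X \subseteq (\kappa \setminus \Lambda) \cup (\kappa \setminus C) \cup
\nabla_{\eta < \kappa} R'_\eta.
$$
Modulo clubs, $\kappa \setminus \Lambda$ is the set of singular ordinals of $V$.
Hence the set on the right belongs to $J$.
\end{proof}

Gitik and Krueger \cite{gitikkrueger} proved that $\sigma$-centered forcing preserves
the statement $\omega_2 \notin I[\omega_2]$.
Our construction shows that this does not extend to c.c.c.\ forcing.
For a result of the same kind about the guessing model property, see Lambie-Hanson
and Stejskalov\'a \cite{lhs}.

\begin{corollary}
Assuming the consistency of a Mahlo cardinal, it is consistent that
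$\omega_2 \notin I[\omega_2]$ and some c.c.c.\ poset forces that
$\omega_2 \in I[\omega_2]$.
\end{corollary}

\begin{proof}
Let $V[K] = V$, $\mu = \omega$, $\nu = \omega_1$, $\Gamma = \{ i \}$, and
$S_i = \Lambda$.
The assumptions of Part II hold as above.
Let $W_0 := V[G_\Lambda][\Sigma]$.
This is the model produced by the construction with empty index set, so by
Proposition 6.4, $\Lambda \notin I[\omega_2]$ in $W_0$.

The poset $\B / G_\Lambda$ is in $W_0$.
By Lemma 4.2 it is c.c.c.\ in the larger model $V[H][G_\Lambda]$, which has the same
$\omega_1$, and so it is c.c.c.\ in $W_0$.
In $W_0[G] = V[G][\Sigma]$ we have $\omega_2 \in I[\omega_2]$ by Lemma 1.4 and
Proposition 6.3.
Restrict $\B / G_\Lambda$ below a condition which forces this.
\end{proof}

\sect{Cofinal types}

To prove Theorem 2, we first add a normal ideal of the right cofinal type.
Let $\kappa$ and $\Lambda$ be as in Notation 3.1, and let $Q$ be a partial order.

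\begin{definition}
A condition $a$ in $\A(\kappa,Q)$ consists of a height $\delta_a < \kappa$ and a
function, also denoted by $a$, such that $\dom(a) \in [Q]^{<\kappa}$ and
$a(x) \subseteq \delta_a$ for all $x \in \dom(a)$.
Let $b \le a$ if $\delta_a \le \delta_b$, $\dom(a) \subseteq \dom(b)$, and for all
$x \le_Q y$ in $\dom(a)$,
$$
b(x) \cap \delta_a = a(x) \quad \text{and} \quad
b(x) \setminus \delta_a \subseteq b(y).
$$
For $x \in Q$, let $S_x$ be the intersection of $\Lambda$ with the union of the sets
$a(x)$, for $a$ in the generic filter.
\end{definition}

Coordinatewise unions show that this poset is $\kappa$-closed.
Two conditions of the same height which agree on their common domain are compatible,
so it is $\kappa^+$-c.c.\ by the $\Delta$-system lemma.

\begin{lemma}
Let $\R$ be any $\kappa$-closed poset.
Then $\A(\kappa,Q) \times \R$ forces that $S_x \setminus S_y$ is bounded in $\kappa$
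if $x \le_Q y$, and is stationary otherwise.
\end{lemma}

\begin{proof}
The first statement is immediate from the definition of the ordering.
Suppose that $x \not\le_Q y$, and let $\dot C$ be a name for a club.
Below a given condition, build a descending sequence
$\langle (a_\xi,t_\xi) : \xi < \kappa \rangle$ such that $x$ and $y$ are in
$\dom(a_0)$, $(a_{\xi+1},t_{\xi+1})$ forces that $\dot C$ meets the interval
$[\delta_{a_\xi},\delta_{a_{\xi+1}})$, and for limit $\xi$, $a_\xi$ is the
coordinatewise union of its predecessors.

Since $\Lambda$ is stationary, there is $\alpha \in \Lambda$ with
$\delta_{a_\alpha} = \alpha$.
Then $(a_\alpha,t_\alpha)$ forces that $\alpha \in \dot C$.
Extend $a_\alpha$ to height $\alpha+1$ by adding $\alpha$ to $a_\alpha(w)$ exactly
when $x \le_Q w$.
The resulting condition forces that $\alpha \in S_x \setminus S_y$.
\end{proof}

\begin{proof}[Proof of Theorem 2]
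Force with $\A(\kappa,Q)$.
This preserves all cofinalities, adds no bounded subsets of $\kappa$, and keeps
$\kappa$ Mahlo.
By Fact 1.1(1), every subset of $Q$ of size at most $\kappa$ still has an upper bound.
In the extension, let
$$
J := \{ X \subseteq \kappa : \exists x \in Q \ \
(X \cap \Lambda) \setminus S_x \text{ is nonstationary} \}.
$$
By Lemma 8.2, any $\kappa$ members of $J$ have a common witness $x$, and this $x$ is
also a witness for their diagonal union.
So $J$ is a normal ideal, and it contains the set of singular ordinals.

Now force as in Theorem 1.
The sets $S_x \cup (\kappa \setminus \Lambda)$, for $x \in Q$, are then cofinal in
$I[\kappa]$ modulo clubs.
As $\kappa$-c.c.\ forcing preserves stationary subsets of $\kappa$, Lemma 8.2 shows
that they form a copy of $Q$ under inclusion modulo clubs.
\end{proof}

\begin{corollary}
Let $\theta$ be $\omega_n$, for a given $n$ with $2 \le n < \omega$, or
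$\aleph_{\omega+2}$.
The statement that $I[\theta]$ has no maximal set is equiconsistent with the existence
of a Mahlo cardinal.
\end{corollary}

\begin{proof}
For one direction, apply Theorem 2 with $\mu = \omega$, $\nu$ the predecessor of
$\theta$, and $Q = \kappa^+$.
For the other, Jensen \cite{jensen} proved that $\Box_\nu$ holds if $\nu^+$ is not
Mahlo in $L$.
And $\Box_\nu$ implies that $\nu^+ \in I[\nu^+]$, in which case $\nu^+$ is a maximal
set.
\end{proof}

\sect{Many cardinals at once}

We prove the two parts of Theorem 3 together, and refer to them as Case 1 and Case 2.
Fix a limit $\lambda$ of Mahlo cardinals, which in Case 2 is inaccessible.

\begin{notation}
Let $\mathcal M$ be the set of Mahlo cardinals below $\lambda$ which are not limits
of Mahlo cardinals.
For $\kappa \in \mathcal M$, let $\kappa^*$ be the next member of $\mathcal M$, and
let $\nu_\kappa$ be the least regular uncountable cardinal which is greater than or
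equal to every Mahlo cardinal below $\kappa$.

In Case 1, every $\kappa \in \mathcal M$ is \emph{active}, and $\mu_\kappa := \omega$.
In Case 2, the \emph{active} cardinals are $\min(\mathcal M)$ and those of the form
$\kappa^*$; we let $\mu_{\kappa^*} := \nu_\kappa$, and $\mu_\kappa := \omega$ for all
other members of $\mathcal M$.
\end{notation}

Observe that $\mu_\kappa < \nu_\kappa < \kappa$ and $\nu_{\kappa^*} = \kappa$.
Each $\nu_\kappa$ is either $\omega_1$, a member of $\mathcal M$, a regular limit point
of $\mathcal M$, or the successor of a singular limit point of $\mathcal M$.

\begin{definition}
For $\kappa \in \mathcal M$, define $\Lambda_\kappa$ and $\T_\kappa$ from
$\mu_\kappa$, $\nu_\kappa$, and $\kappa$ as in Section 3.
Let $\A_\kappa := \A(\kappa,\kappa^*)$, which adds subsets $S_i^\kappa$ of
$\Lambda_\kappa$ for $i < \kappa^*$.
If $\kappa$ is active, let $\B_\kappa$ be the poset of Definition 3.3 for these sets,
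indexed by a copy of $\kappa^*$.

Let $\p$ be the full support product of the posets $\A_\kappa \times \T_\kappa$,
followed by the product of the posets $\B_\kappa$.
The conditions of the latter product are sequences in $V$, which have finite support
in Case 1 and arbitrary support in Case 2.
Let $V^*$ be a generic extension of $V$ by $\p$.
\end{definition}

We regard the $\B_\kappa$-components of a condition in $\p$ as objects of $V$ rather
than as names.

\begin{lemma}
Let $\kappa \in \mathcal M$.
Then $\p$ is equivalent to an iteration $\U * \dot\LL$, where $\U$ is the product of
$\A_\kappa$ with a $\kappa$-closed poset, and $\dot\LL$ is forced to be $\kappa$-c.c.
The same is true if one of the posets $\B_\theta$ is omitted from $\p$.
If $\alpha \in \Lambda_\kappa$ and $\T_\kappa$ is replaced with
$\T_\kappa \res \alpha$, then $\dot\LL$ is forced to be $\alpha$-c.c.
\end{lemma}

\begin{proof}
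Let $\U$ consist of the factors $\A_\theta$ for $\theta \ge \kappa$, $\T_\theta$ for
$\theta > \kappa$, and $\B_\theta$ for those active $\theta$ with
$\mu_\theta \ge \kappa$.
Coordinatewise unions show that $\A_\theta * \dot\B_\theta$ is $\mu_\theta$-closed, so
$\U$ has the required form.
Let $\LL$ consist of the remaining factors.

Let $\alpha \in \Lambda_\kappa \cup \{ \kappa \}$, and use $\T_\kappa \res \alpha$ in
place of $\T_\kappa$.
View a condition in $\LL$ as a single function, whose arguments are the members of
the domains of its components, together with one argument recording the height of
each nontrivial $\A$- or $\B$-component.
Any two conditions which agree on their common arguments are compatible.

There are at most $\nu_\kappa$ members of $\mathcal M$ below $\kappa$, and each is at
most $\nu_\kappa$.
Apart from the components with these indices, a condition in $\LL$ has a component in
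$\T_\kappa \res \alpha$ and finitely many nontrivial components in posets $\B_\theta$
with $\mu_\theta \le \nu_\kappa$.
(In Case 2, $\theta$ can only be $\kappa$ or $\kappa^*$.)
So each condition has at most $\nu_\kappa$ arguments, and each argument has fewer than
$\alpha$ possible values.
Since $\alpha > \nu_\kappa$ is inaccessible in $V^\U$, the $\Delta$-system lemma shows
that $\LL$ is $\alpha$-c.c.\ there.
Omitting a factor $\B_\theta$ does not affect the argument.
\end{proof}

\begin{lemma}
For all $\kappa \in \mathcal M$, $\kappa$ and $\nu_\kappa$ are regular in $V^*$.
In Case 2, $\lambda$ is inaccessible in $V^*$.
\end{lemma}

\begin{proof}
By Lemma 9.3, if $\kappa \in \mathcal M$ and $\rho \ge \kappa$ is regular in $V$, then
$\rho$ has cofinality at least $\kappa$ in $V^*$.
So the members of $\mathcal M$ and the regular limit points of $\mathcal M$ remain
regular.
If $\eta$ is a singular limit point of $\mathcal M$, then the cofinality of
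$(\eta^+)^V$ in $V^*$ is at least $\eta$ and cannot equal $\eta$, so $(\eta^+)^V$
remains regular.

To see that $\omega_1$ is preserved, write $\p$ as an $\omega_1$-closed poset followed
by the finite support product of those $\B_\theta$ with $\mu_\theta = \omega$.
The second step is c.c.c.\ by the $\Delta$-system lemma.

In Case 2, the poset $\LL$ of Lemma 9.3 has size at most $\kappa^{**}$.
Counting nice names in $V^\U$, we find that $2^\eta \le \kappa^{**}$ in $V^*$ for all
$\eta < \kappa$.
So $\lambda$ remains a strong limit.
\end{proof}

For an active $\kappa$, write $V^* = V[K_\kappa][H_\kappa][G_\kappa]$, where
$H_\kappa \times G_\kappa$ is the generic filter on $\T_\kappa \times \B_\kappa$ and
$K_\kappa$ is the generic filter on the rest of $\p$.

\begin{lemma}
For each active $\kappa$, Assumptions 3.4 and 4.4 hold for $K_\kappa$, $H_\kappa$, and
$G_\kappa$.
\end{lemma}

\begin{proof}
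Assumption 4.4 holds because $\A_\kappa$ is $\kappa$-closed.
Parts (1) and (2) of Assumption 3.4 follow from Lemmas 9.4 and 9.3 respectively.
If $\mu_\kappa = \omega$, then (3) follows from the $\Delta$-system lemma for finite
sets.

Otherwise $\nu := \nu_\kappa$ is in $\mathcal M$.
By Lemma 9.3 applied to $\nu$ with $\B_\kappa$ omitted, $V[K_\kappa][H_\kappa]$ is an
extension by $\U * \dot\LL$, where $\U$ is $\nu$-closed and $\dot\LL$ is forced to be
$\nu$-c.c.
Work in $V^\U$, and consider an $\LL$-name for a $\nu$-sequence of pairs of conditions
in $\B_\kappa$.
Below any given condition, choose $l_\xi \in \LL$ deciding the $\xi$-th pair, for each
$\xi < \nu$.
Since $\nu > \mu_\kappa$ is inaccessible, by the $\Delta$-system lemma there is a set
of $\nu$ indices on which the decided pairs match one another in both coordinates.
Two of the corresponding conditions $l_\xi$ are compatible, and a common extension of
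them forces the conclusion of (3).
\end{proof}

\begin{proof}[Proof of Theorem 3]
For active $\kappa$, define $\Sigma_\kappa$ from $H_\kappa \times G_\kappa$ as in
Definition 3.5.
Let $W$ be generated over $V$ by the sequence consisting of the generic filters on the
posets $\A_\kappa$, the objects $G_\kappa$ and $\Sigma_\kappa$ for active $\kappa$, and
the generic filters on $\T_\kappa$ for inactive $\kappa$.
By Fact 1.1(3), $W$ is a generic extension of $V$.
For each active $\kappa$,
$$
V[G_\kappa][\Sigma_\kappa] \subseteq W \subseteq
V[K_\kappa][G_\kappa][\Sigma_\kappa],
$$
so the results of Section 6 apply to $W$.

In $W$ we have $\kappa = \nu_\kappa^+$ for all $\kappa \in \mathcal M$.
This follows from Lemma 6.2 if $\kappa$ is active, and otherwise from Lemma 9.4 and
the presence of the generic filter on $\T_\kappa$.
If $\nu < \lambda$ is regular and uncountable in $W$, and $\kappa$ is the least member
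of $\mathcal M$ above $\nu$, then $\nu_\kappa \le \nu < \kappa$, and so
$\nu = \nu_\kappa$.
Thus in Case 1, $\nu^+$ is active for every such $\nu$.
In Case 2, $\mu^{++}$ is active for every infinite regular $\mu < \lambda$, since
$\omega_2 = \min(\mathcal M)$ and $\nu_\kappa^{++} = \kappa^*$.
By Lemma 9.4, $\lambda$ is a limit cardinal in $W$, and in Case 2 it is inaccessible.

It remains to show that $I[\kappa]$ has no maximal set in $W$ when $\kappa$ is active.
Let $X \in I[\kappa]$, and let $\langle R_\eta : \eta < \kappa \rangle$ be given by
Proposition 6.4.
Since $\kappa^*$ is regular in $V^*$, Lemma 8.2 provides $j < \kappa^*$ such that each
$R_\eta \setminus S_j^\kappa$ is bounded in $\kappa$.
Hence $(X \cap \Lambda_\kappa) \setminus S_j^\kappa$ is nonstationary in $V^*$.
But $S_{j+1}^\kappa \setminus S_j^\kappa$ is stationary in $V^*$ by Lemmas 8.2 and 9.3.
So $S_{j+1}^\kappa \setminus X$ is stationary in $V^*$, and therefore in $W$.
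As $S_{j+1}^\kappa \in I[\kappa]$ by Proposition 6.3, $X$ is not maximal.
\end{proof}

\begin{corollary}
The statement that none of the ideals $I[\omega_n]$, for $2 \le n < \omega$, has a
maximal set is equiconsistent with the existence of infinitely many Mahlo cardinals.
\end{corollary}

\begin{proof}
Use Theorem 3(1) and the lower bound in the proof of Corollary 8.3.
\end{proof}

If $\eta$ is a singular strong limit cardinal and $2^\eta = \eta^+$, then
$I[\eta^{++}]$ has a maximal set by cardinal arithmetic.
So extending Theorem 3 to all regular uncountable $\nu$ at once would require the
singular cardinal hypothesis to fail at every singular strong limit cardinal.
We have not obtained such a model.

\sect{Singular cardinals}

We leave open whether $I[\lambda^+]$ can fail to have a maximal set for a singular
$\lambda$.
The next result shows that making small powers large, as we have done, is not enough,
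whatever large cardinals the ground model contains.

\begin{proposition}
Suppose that in $V$, $\lambda$ is a singular strong limit cardinal and
$2^\lambda = \lambda^+ = \kappa$.
Let $W$ be a generic extension in which $\lambda$ and $\kappa$ are cardinals, and every
subset of $\kappa$ of size less than $\lambda$ is included in such a set from $V$.
Then $I[\kappa]$ has a maximal set in $W$.
\end{proposition}

\begin{proof}
In $V$, let $\langle h_\gamma : \gamma < \kappa \rangle$ enumerate the functions from
bounded subsets of $\lambda$ into $\kappa$.
There are $\lambda$ many pairs $(\rho,x) \in V$ such that $\rho < \lambda$ is a limit
ordinal and $x \subseteq P(\rho)$.
In $W$, choose for each such pair, if possible, a cofinal subset of $\rho$ of order
type $\cf(\rho)$, each of whose proper initial segments is included in a member of $x$.
Let $E$ be the family of chosen sets, and let $S \in I[\kappa]$ be the set given by
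Lemma 1.3 for the families
$$
P_\gamma := [\gamma]^{<\omega} \cup
\{ h_\gamma[e \cap \xi] : e \in E, \ \xi < \lambda \}.
$$
Note that $S$ contains all ordinals below $\kappa$ of cofinality $\omega$.
We claim that $S$ is maximal.

Given $\vec a$ in $W$, choose $b_j \in V$ of size less than $\lambda$ such that
$\cl(a_j) \subseteq b_j \subseteq \kappa$, where $\cl$ denotes closure in the order
topology.
In $V$ there are at most $\lambda$ functions from bounded subsets of $\lambda$ into
$b_j$.
So there is a club $C$ such that for all $\delta \in C$ and $j < \delta$, all of these
functions belong to $\{ h_\gamma : \gamma < \delta \}$.

Let $\delta \in S_{\vec a} \cap C$ have uncountable cofinality, and let $c$ witness that
$\delta \in S_{\vec a}$.
In $V$, fix $\rho < \lambda$ and an increasing, continuous, and cofinal function
$k : \rho \to \delta$, and let
$$
x := \{ y \subseteq \rho : \exists \gamma < \delta \ \ k \res y = h_\gamma \}.
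$$
The set $k^{-1}[\cl(c)]$ is cofinal in $\rho$.
Each of its proper initial segments is included in $k^{-1}[b_j]$ for some $j < \delta$,
and $k^{-1}[b_j] \in x$ because $\delta \in C$.
So some $e \in E$ was chosen for $(\rho,x)$.
The set $k[e]$ is cofinal in $\delta$ with order type $\cf(\delta)$, and for each
$\xi < \rho$ there is $\gamma < \delta$ with
$k[e \cap \xi] = h_\gamma[e \cap \xi]$.
Hence $\delta \in S$.
\end{proof}

\end{document}
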